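# A Gelfand–Naimark theorem for Banach–Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lie algebra of hermitian operators on any complex Banach space is isometrically isomorphic to a Lie algebra of self-adjoint operators on a Hilbert space. Consequently, every uniformly bounded norm-continuous representation of a connected Banach–Lie group yields a norm-continuous unitary representation with the same kernel and the same spectral bounds. In particular, every elliptic Banach–Lie group is unitarily representable modulo its center. We also extend Lawson's existence theorem for Olshanski semigroups to open cones in Banach–Lie algebras.

## 1. Introduction

Merigon and Neeb [MN] relate unitary representations of Banach–Lie groups, by analytic continuation, to ∗-representations of groups and semigroups with a polar decomposition. This is an infinite-dimensional form of Weyl's unitary trick, and it transports representations that are already given. The other half of Weyl's theory is an existence theorem: in finite dimensions, averaging turns an invariant norm into an invariant inner product. Banach–Lie groups have no Haar measure, and even those with an Ad-invariant norm need not be amenable. We prove that an invariant norm nevertheless always produces unitary representations.

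Let $X\neq0$ be a complex Banach space. An operator $x\in B(X)$ is *hermitian* if $e^{itx}$ is an isometry for all real $t$. These operators form a real Banach–Lie algebra $\operatorname{Herm}(X)$ under $i[x,y]$. Let $\Gamma(X)$ be the group generated by the isometries $e^{ix}$.

**Theorem A.** *There are a Hilbert space $\mathcal H$ and a real-linear isometry $\pi:\operatorname{Herm}(X)\to B(\mathcal H)_{sa}$ with*
$$\pi(1)=1,\qquad \pi(i[x,y])=i[\pi(x),\pi(y)].$$
*Moreover, $e^{ix}\mapsto e^{i\pi(x)}$ extends to an injective homomorphism $\Gamma(X)\to U(\mathcal H)$.*

**Corollary B.** *Let $G$ be a connected Banach–Lie group with Lie algebra $\mathfrak g$.*

1. *For every uniformly bounded norm-continuous representation $\rho$ of $G$ on a Banach space, there is a norm-continuous unitary representation $U$ with $\ker U=\ker\rho$ and $\operatorname{conv}\sigma(dU(x))=\operatorname{conv}\sigma(d\rho(x))$ for all $x\in\mathfrak g$.*
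2. *If $\mathfrak g$ has a continuous Ad-invariant norm, then $G$ has a norm-continuous unitary representation whose kernel is the center. If the center is trivial, such a norm exists if and only if $G$ has a faithful norm-continuous unitary representation.*

Part 2 covers all *elliptic* groups, those with an Ad-invariant norm defining the topology of $\mathfrak g$. The center must be excluded, since some abelian Banach–Lie groups have no nontrivial unitary representations [Ba].

**Previous results.** To my knowledge, all earlier results of this kind assume additional structure.

- For finite-dimensional Lie algebras, one averages over a compact group.
- If the complex span of the hermitian operators in question is an associative algebra, the Vidav–Palmer theorem makes it a C\*-algebra [BD]. For Jordan triples there is the Gelfand–Naimark theorem of Friedman and Russo [FR].
- Kalton and Wood [KW] and Rosenthal [Ro] treat spaces with enough finite-rank generators of isometries.
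- Norm-continuous unitary representations have been constructed and studied for classical operator groups [Ne98], gauge groups [JN] and Hilbert–Lie groups [NR].

Theorem A assumes no product, root decomposition, invariant inner product, separability or amenability.

A second existence question was left open in [MN]. That paper assumes that the Olshanski semigroup exists, because the proof of Lawson's theorem [La] uses local compactness. Zellner [Ze] also asks for a Banach version. We prove one in Section 8.

**Theorem C.** *Let $G$ be a connected Banach–Lie group with an involution $\tau$, let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be the $\pm1$-eigenspace decomposition, and put $G_+=(G^\tau)_0$. Let $W\subset\mathfrak q$ be an open convex $\operatorname{Ad}(G_+)$-invariant cone with $\sigma(\operatorname{ad}x)\subset\mathbb R$ for $x\in W$. Then $G_+\exp W$ is an open subsemigroup. The polar map $G_+\times W\to G_+\exp W$ is a local analytic diffeomorphism, and it is bijective if $\exp$ is injective on $\mathfrak z(\mathfrak g)\cap\mathfrak q$.*

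**Outline of the proof of Theorem A.** In a separable algebra, a generic element $a$ has a unique ground state. This state extends canonically to a functional $\omega$ on the enveloping algebra, and the task is to prove that $\omega$ is positive. Analytic continuation gives a variance estimate (§3), which shows that the bidual is again a Lie algebra of hermitian operators (§4). Two passages to the bidual produce an extremal element (§5), and $\omega$ is positive on the ideal generated by such an element (§6). Splitting off this ideal lowers the norm of $a$, and a minimality argument finishes the proof (§7).

## 2. Preliminaries

**(P1) Hermitian operators** [BD]. A *norming pair* for a Banach space $Y$ is a pair $(\xi,\eta)\in Y\times Y^*$ with $\|\xi\|=\|\eta\|=\eta(\xi)=1$. An operator $x$ is hermitian exactly when all the numbers $\eta(x\xi)$ are real. Their closed convex hull is then $\operatorname{conv}\sigma(x)$, the norm $\|x\|$ equals the spectral radius, and $\|e^x\|=e^{\max\sigma(x)}$. In particular, if $x,y$ are commuting hermitian operators and $x+iy$ is nilpotent, then $x=y=0$.

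A *hermitian Lie algebra* on $X$ is a space $L=H\oplus iH$, where $H\subset\operatorname{Herm}(X)$ is a closed Lie subalgebra containing $1$. It has the involution $(x+iy)^*=x-iy$, which extends to the enveloping algebra $U(L)$. A *state* is a functional $\varphi\in H^*$ with $\varphi(1)=\|\varphi\|=1$, extended complex-linearly to $L$. The values of the states at $x\in H$ fill $\operatorname{conv}\sigma(x)$.

A *module* is a Lie homomorphism $\rho:L\to B(Y)$ with $\rho(1)=1$ that maps $H$ contractively into $\operatorname{Herm}(Y)$. We usually omit $\rho$. A *projective module* is a linear map with the same properties, except that $[\rho x,\rho y]-\rho[x,y]$ need only be scalar. In both cases $\sigma(\rho x)\subset\operatorname{conv}\sigma(x)$ for $x\in H$. Both classes are closed under ultraproducts and restriction to closed invariant subspaces. Modules are also closed under $\ell^2$-sums.

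**(P2) Spectral subspaces** [Ar]. Fix $a\in H$ and write $D=\operatorname{ad}a$ and $x(t)=e^{ita}xe^{-ita}$. The operator $D$ is hermitian on $L$. For a closed interval $I$, let $Y(I)$ be the common kernel of the operators $f(a)$ with $f\in C_c^\infty(\mathbb R\setminus I)$, defined by Fourier transform. Define $L(I)$ in the same way using $D$. Then
$$L(I)Y(J)\subset Y(I+J),\qquad [L(I),L(J)]\subset L(I+J),\qquad L(I)^*=L(-I).$$
The spectrum of $a$ on $Y(I)$ lies in $I\cap\sigma(a)$, and $Y(\{0\})=\ker a$. The space $Y(I)$ is nonzero if the interior of $I$ meets the spectrum of $a$ on $Y$. The same statements hold for $D$.

**(P3) Finite-dimensional subalgebras.** A finite-dimensional ∗-subalgebra $R\subset L$ is reductive, with compact real form $R\cap iH$. If $R$ is semisimple, then every module, and $L$ itself, carries a norm-continuous representation of the corresponding simply connected compact group. It is therefore an algebraic sum of finite-dimensional irreducible representations of finitely many types.

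Call $e\ne0$ a *tripotent* if $h_e=[e,e^*]$ satisfies $[h_e,e]=2e$. Then $(e,h_e,e^*)$ is an $\mathfrak{sl}_2$-triple. Call $e$ *extremal* if $[e,[e,L]]\subset\mathbb Ce$.

The next lemma is a form of the polar decomposition for elliptic groups [Ne02]. We include a proof.

**Lemma 1.** *For hermitian $x,y$ we have $\|e^ye^x\|^2=\|e^xe^y\|^2=\|e^xe^{2y}e^x\|$.*

*Proof.* Put $F(\lambda)=\lambda\coth\lambda$ and solve
$$z'=F(\operatorname{ad}z)x,\quad z(0)=y;\qquad u^{-1}u'=w:=e^{\operatorname{ad}z}x-\frac{e^{\operatorname{ad}z}-1}{\operatorname{ad}z}z',\quad u(0)=1.\tag{1}$$
The function $F$ is even and real, and $\operatorname{ad}z$ is hermitian when $z$ is. So the first equation is an equation in $\operatorname{Herm}(X)$, and its right side is bounded and Lipschitz on bounded sets. The terms of $w$ that are even in $\operatorname{ad}z$ cancel. Hence $w^*=-w$, and $u$ is an invertible isometry.

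The formula for the derivative of the exponential map gives
$$ue^z=e^ye^{tx},\qquad e^zu^{-1}=e^{tx}e^y.$$
Thus $\|z(t)\|\le\|y\|+|t|\|x\|$, and the solution is global. At $t=1$, all three expressions in the lemma equal $\|e^{2z}\|$. ∎

## 3. Ground states

Call $a\in H$ *exposing* if $\min\sigma(a)=0$ and exactly one state $\varphi$ vanishes at $a$. If $H$ is separable, then $x-\min\sigma(x)$ is exposing for a dense set of $x$. This follows from Mazur's theorem on Gateaux differentiability, applied to the continuous concave function $x\mapsto\min\sigma(x)$.

Fix an exposing $a$. In a module, a *ground vector* satisfies $a\xi=0$ and a *ground functional* satisfies $\eta a=0$. A *ground pair* is a norming pair consisting of both. Unit ground vectors exist in an ultrapower of $X$. Each of them belongs to a ground pair: take a weak\* cluster point of the averages of a norming functional under $e^{ita}$.

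**Lemma 2.** *Let $\xi,\eta$ be a ground vector and a ground functional in any module.*

(a) *For $x\in L$, $\frac1T\int_0^Te^{ita}x\xi\,dt\to\varphi(x)\xi$ as $|T|\to\infty$.*

(b) *There is a functional $\omega$ on $U(L)$, independent of the module and of $\xi,\eta$, such that $\eta(b\xi)=\omega(b)\eta(\xi)$. It satisfies $\omega(b^*)=\overline{\omega(b)}$.*

(c) *For a ground pair and $x\in H$, $\|e^x\xi\|^2=\|\eta e^x\|^2=\omega(e^{2x})$.*

Here and below, $\omega$ is evaluated on products of exponentials by power series.

*Proof.* (a) Let $m_T(x)=\frac1T\int_0^Tx(t)\,dt$. Then $\|[a,m_T(x)]\|\le2\|x\|/|T|$. For any sequence $|T_n|\to\infty$, the operator $m(x)=(m_{T_n}(x))$ on an ultrapower therefore preserves $Y_0=\ker a$. The map $x\mapsto m(x)|_{Y_0}$ is unital, sends $H$ contractively to hermitian operators, and kills $a$. Its composition with any norming pair is a state vanishing at $a$, hence equals $\varphi$. By (P1), $m(x)|_{Y_0}=\varphi(x)1$. This proves (a).

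(b) Suppose first that $\eta(\xi)=0$. We show by induction on the degree that $\eta(b\xi)=0$. If this holds up to degree $n$ and $\deg b\le n$, then $\eta([b,x(t)]\xi)=0$, that is,
$$\eta(be^{ita}x\xi)=\eta(xe^{-ita}b\xi).$$
The left side is bounded for $\operatorname{Im}t\ge0$ and the right side for $\operatorname{Im}t\le0$. By Liouville's theorem the function is constant. By (a), its value is $\varphi(x)\eta(b\xi)=0$, which completes the induction.

Now define $\omega(b)=\eta_0(b\xi_0)$ using one ground pair. Applying the above to $\xi\oplus\xi_0$ and $\eta\oplus(-\eta(\xi)\eta_0)$ gives the formula. The conjugate dual of a module is a module under $z\cdot\bar\zeta=\overline{\zeta z^*}$, with ground pair $(\bar\eta_0,\bar\xi_0)$. This gives the symmetry.

(c) We have $\|e^{-sa}\|=1$ for $s\ge0$, and $\|ae^{-sa}\|\to0$ as $s\to\infty$ by Cauchy's estimate. So (b), applied in an ultrapower, gives
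$$\|e^{-sa}(e^{2x}-\omega(e^{2x}))e^{-sa}\|\to0 .$$
By Lemma 1,
$$\|e^x\xi\|^2\le\|e^xe^{-sa}\|^2=\|e^{-sa}e^{2x}e^{-sa}\|\to|\omega(e^{2x})|.$$
The same bound holds for $\|\eta e^x\|^2$. Since $|\omega(e^{2x})|\le\|\eta e^x\|\|e^x\xi\|$, equality holds throughout. Finally, $t\mapsto\omega(e^{2tx})$ is real, never zero, and equal to $1$ at $0$, so it is positive. ∎

The next proof uses the ridge argument from the theory of analytic characteristic functions.

**Lemma 3.** *For $x\in H$, $\operatorname{Var}(x):=\omega(x^2)-\varphi(x)^2\ge0$. For each $\varepsilon>0$ there is a universal constant $C_\varepsilon$ such that every unit ground vector satisfies*
$$\|x\xi\|^2\le\varepsilon\|x\|^2+C_\varepsilon\,\omega(x^2).\tag{2}$$

*Proof.* Put $f(z)=\eta(e^{zx}\xi)$ for a ground pair. Lemma 2(c) gives, for real $s,t$,
$$f(2t)=\|e^{tx}\xi\|^2,\qquad |f(t+is)|\le f(t).\tag{3}$$
Expanding $|f(is)|^2\le1$ at $s=0$ shows that $\operatorname{Var}(x)\ge0$.

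Suppose no constant works for some $\varepsilon$. An ultraproduct of counterexamples with $\|x\|=1$ gives a hermitian $x$ and a norming pair satisfying (3), with $x\xi\ne0$ and $f'(0)=f''(0)=0$.

If $f\not\equiv1$, then $f(z)=1+cz^m+\cdots$ with $m\ge3$ and $c\ne0$ real. By (3), $c\cos m\vartheta\le c\cos^m\vartheta$ for all $\vartheta$. This fails at $\vartheta=2\pi/m$ if $c>0$, and at $\vartheta=\pi/m$ if $c<0$. So $f\equiv1$ and $\|e^{zx}\xi\|=1$ for all $z\in\mathbb C$. Liouville's theorem gives $x\xi=0$, a contradiction. ∎

## 4. The bidual

Call a vector $v$ in a module $Y$ *regular* if $x\mapsto xv$ is a weakly compact map $L\to Y$. Since $xyv=yxv+[x,y]v$, the regular vectors form a closed submodule $Y_r$.

Any vector satisfying (2) for all $\varepsilon$, with some bounded positive quadratic form in place of $\omega(x^2)$, is regular. Indeed, by Hahn–Banach, the adjoint of $x\mapsto xv$ on $H$ maps the unit ball to within $\sqrt\varepsilon$ of a weakly compact set, and Grothendieck's criterion applies. In particular, ground vectors of exposing elements are regular.

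**Proposition 4.** *The bracket of $L$ extends to a separately weak\*-continuous Lie bracket on $L^{**}$. This algebra can be realized as a hermitian Lie algebra, isometrically on $H^{**}$. For every module $Y$, the action on $Y_r$ extends to an $L^{**}$-module that is weak\*-to-weak-operator continuous.*

*Proof.* The bitransposes of the maps $x\mapsto xv$ define an extension $\hat\rho:L^{**}\to B(Y_r)$ with the stated continuity. It maps $H^{**}$ contractively to hermitian operators. Operator multiplication is separately continuous in the weak operator topology, so $\hat\rho$ carries both Arens extensions of the bracket to the commutator. It therefore suffices to find one module for which $\hat\rho$ is isometric on $H^{**}$.

Call a state *tame* if it has the form $\eta(\,\cdot\,\xi)$ for a norming pair in a module, where
$$\|x\xi\|^2\le\varepsilon\|x\|^2+C_\varepsilon q(x)\qquad(x\in H,\ \varepsilon>0)$$
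for a quadratic form $q$ with $0\le q(x)\le\|x\|^2$. The set of tame states is convex, by $\ell^2$-sums, and weak\*-closed, by ultraproducts.

Let $x\in H$. By Mazur's theorem and Lemma 3, every separable hermitian subalgebra containing $x$ has tame states whose values at $x$ approach $\min\sigma(x)$. An ultraproduct over these subalgebras gives a tame state of $L$ attaining $\min\sigma(x)$. By Hahn–Banach, every state is tame.

Let $Y$ be the $\ell^2$-sum of modules realizing all the states in this way. The unit ball of $H^*$ is the convex hull of the states and their negatives. Hence, for $x\in H^{**}$,
$$\|\hat\rho(x)\|\ge\sup_{\psi\text{ state}}|x(\psi)|=\|x\|.\qquad∎$$

States of $L$ extend canonically to states of $L^{**}$.

## 5. Existence of extremal elements

A *JB\*-triple* is a complex Banach space with a continuous Jordan triple product such that each operator $p\,\square\,p=\{p,p,\cdot\}$ is hermitian, has nonnegative spectrum, and has norm $\|p\|^2$. We use three standard facts [BT, Ch, AS].

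- **(J1)** The bidual is a JB\*-triple under the separately weak\*-continuous extension of the product. It is the closed span of its tripotents, the elements with $\{f,f,f\}=f$.
- **(J2)** For such an $f$, the Peirce space $V=\{v:\{f,f,v\}=v\}$ is a JBW\*-algebra with unit $f$. Its self-adjoint part $J$ has a spectral theorem, and orthogonal families of projections are weak\*-summable. Projections are tripotents, and orthogonal projections satisfy $\{p,p,q\}=0$.
- **(J3)** For a pure state $\chi$ of $J$ there is a projection $e\in J^{**}$ with $\chi(e)=1$ whose Peirce space in $V^{**}$ is $\mathbb Ce$.

**Proposition 5.** *Let $a$ be exposing, let $X=\overline{U(L)\xi}$ for a ground vector $\xi$, and suppose $\Lambda=\|\operatorname{ad}a\|>0$. There is a constant $C$ with the following property. For all small $\varepsilon>0$, the algebra $(L^{**})^{**}$ has an extremal tripotent $e$ and a state $\psi$ such that*
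$$\|h_e\|\le C,\qquad\|a-\Lambda h_e\|\le\|a\|+C\varepsilon,\qquad\psi(a)\le C\varepsilon,\qquad\psi(h_e)\le-1.$$

*Proof.* Put $I=[\Lambda-2\varepsilon,\Lambda]$ with $\varepsilon<\Lambda/6$. In $L$ and its biduals, $\sigma(D)\subset[-\Lambda,\Lambda]$. So by (P2), elements of the spectral subspace for $I$ commute with each other and satisfy $(\operatorname{ad}v)^3=0$ and $\|Dv-\Lambda v\|\le2\varepsilon\|v\|$.

*Step 1: there is $c>0$ such that, for small $\varepsilon$, all these elements satisfy*
$$\|[[v,v^*],v]\|\ge c\|v\|^3.\tag{4}$$
Otherwise an ultraproduct contains $v\ne0$ with $Dv=\Lambda v$ and $[[v,v^*],v]=0$. For $y=v+v^*$ we get
$$(\operatorname{ad}y)a=-\Lambda(v-v^*),\qquad(\operatorname{ad}y)^2a=2\Lambda[v,v^*],\qquad(\operatorname{ad}y)^3a=0.$$
The bounded polynomial $e^{it\operatorname{ad}y}a$ is constant, so $v=v^*$. This contradicts $Dv^*=-\Lambda v^*$.

By (4), the tripotents $p$ in these spectral subspaces are uniformly bounded. Fix an integer $n$, independent of $\varepsilon$, with $\|h_p\|\le n$ for all of them. Assume from now on that $2(n+1)\varepsilon<\Lambda$.

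*Step 2: some $u\in L([\Lambda-\varepsilon,\Lambda])$ has $u\xi\ne0$.* Suppose not. For $\delta>0$, each element of $L$ is the sum of an element of $L([-\delta,\infty))$ and an element of $L((-\infty,-\delta/2])$, and the latter kills $\xi$. By induction, words of length at most $m$ applied to $\xi$ are linear combinations of such words with letters in $L([-\delta,\infty))$.

Take $\delta=\varepsilon/2m$ and commute $v\in L([\Lambda-\varepsilon/2,\Lambda])$ to the right through such a word. Every resulting term kills $\xi$. Thus $v=0$ on $X$ for all such $v$, which contradicts $\Lambda=\max\sigma(D)$.

*Step 3: a JB\*-triple.* Put $T=\operatorname{ad}u$ and $B=\overline{\mathbb Cu+T^2L}\subset L(I)$. Then $[B,[B,L]]\subset B$, by a computation of Benkart [Be]. Indeed, for $Y=\operatorname{ad}y$, expanding $\operatorname{ad}(T^3y)=0$ gives $T^2YT=TYT^2$, and hence $T^2YT^2=0$. Since $\operatorname{ad}(T^2y)=T^2Y-2TYT+YT^2$, these identities show that $T\operatorname{ad}(T^2y)$ and $\operatorname{ad}(T^2y)\operatorname{ad}(T^2z)$ have range in $T^2L$.

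As $B$ is abelian, the Jacobi identity shows that $\{p,q,r\}=\frac12[[p,q^*],r]$ is a Jordan triple product on $B$. Each $p\,\square\,p$ is hermitian.

We show that its spectrum is nonnegative. Put $k=[p,p^*]$ and $y=(p+p^*)/2$, and let $\lambda\in\sigma(\operatorname{ad}k|_B)$. An ultrapower contains a unit vector $w$ with $[k,w]=\lambda w$ and $[p,w]=0$. Apply the identity
$$e^{t\operatorname{ad}p}=e^{t\operatorname{ad}(p-p^*)/2}\,e^{t\operatorname{ad}y}\,e^{-t^2\operatorname{ad}k/4}+O(t^3)$$
to $w$. The first factor is an isometry, so $\|e^{t\operatorname{ad}y}w\|=e^{t^2\lambda/4}+O(t^3)$. The three-lines theorem gives $\|e^{t\operatorname{ad}y}w\|\,\|e^{-t\operatorname{ad}y}w\|\ge1$. Hence $\lambda\ge0$.

It follows that $p\mapsto\|p\,\square\,p\|^{1/2}$ is a supremum of Hilbertian seminorms, indexed by the norming pairs of $B$. By (4) it is an equivalent norm. It is preserved by the isometric triple automorphisms $e^{it\,p\square p}$. So $p\,\square\,p$ remains hermitian, and its operator norm is still its spectral radius. With the new norm, $B$ is a JB\*-triple.

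*Step 4: the first bidual.* Put $M=L^{**}$. It acts on $X$, since $\xi$ is regular. We have $B^{**}\subset M(I)$ and $[B^{**},[B^{**},M]]\subset B^{**}$. By Step 2 and (J1), some tripotent $f\in B^{**}$ has $f\xi\ne0$.

Subtract from $f$ the sum of a maximal orthogonal family of projections of its Peirce space that kill $\xi$. Call the result $f$ again, and let $V,J$ be as in (J2). Then $f\neq0$, and $p\xi\ne0$ for every nonzero projection $p\in J$. Also $V=(\operatorname{ad}f)^2M$ is the whole $2$-eigenspace of $\operatorname{ad}h_f$ in $M$.

Orthogonal projections $p,q$ satisfy $[h_p,q]=[p,q]=0$, so $[p^*,q]=0$ by $\mathfrak{sl}_2$-theory. The linear map $w\mapsto[w,f^*]$ therefore sends each projection $p$ to $h_p$, and it sends $J$ to hermitian elements.

Let $p\neq0$ be a projection. By (P2), $p^*\xi=0$. So $\xi$ is a sum of lowest weight vectors for $(p,h_p,p^*)$, with weights in $\{0,-1,\dots,-n\}$. Since $p\xi\ne0$, some component of weight at most $-1$ is nonzero. Normalize it and call it $\xi_p$. It is obtained from $\xi$ by a polynomial of degree at most $n$ in $h_p\in M([-2\varepsilon,2\varepsilon])$. Thus $\xi_p\in X([0,2n\varepsilon])$.

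Choose a norming functional for $\xi_p$ and let $\psi_p$ be the resulting state of $M$. For every projection $r\in J$, (P2) gives $r^*\xi_p=0$, and $h_r$ has nonpositive spectrum on $\ker r^*$. Hence
$$\psi_p(a)\le2n\varepsilon,\qquad\psi_p(h_p)\le-1,\qquad\psi_p(h_r)\le0.$$
Let $\mathcal T$ be the weak\*-compact convex set of states of $M$ with $\psi(a)\le2n\varepsilon$. If $0\le w\in J$ and $t<\|w\|_J$, then $w\ge tp$ for some nonzero projection $p$. The spectral theorem now gives
$$\sup_{\psi\in\mathcal T}\,-\psi([w,f^*])\ge\|w\|_J\qquad(w\ge0).\tag{5}$$

*Step 5: the second bidual.* Let $\chi$ be a pure state of $J$. The set
$$\{-\psi([\,\cdot\,,f^*]):\psi\in\mathcal T\}-J^*_+$$
is convex and weak\*-closed. An element $w$ separating $\chi$ from it would have to be positive, contradicting (5). So some $\psi\in\mathcal T$ satisfies $-\psi([w,f^*])\ge\chi(w)$ for all $w\ge0$. This inequality extends to $J^{**}$. For the projection $e\in J^{**}\subset M^{**}(I)$ of (J3), it gives $\psi(h_e)\le-1$.

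The range of $(\operatorname{ad}e)^2$ has weight $2$ for both $h_f$ and $h_e$. It therefore lies in the Peirce space of $e$ in $V^{**}$, which is $\mathbb Ce$. So $e$ is extremal.

Finally, the isometry $g=\exp\frac\pi2(e-e^*)$ conjugates $h_e$ to $-h_e$. Conjugation by $g$ moves $a-\Lambda h_e/2$ by $O(\varepsilon)$, because $[a-\Lambda h_e/2,e]=De-\Lambda e$. Hence $gag^{-1}=a-\Lambda h_e+O(\varepsilon)$. ∎

## 6. The ideal generated by an extremal element

We use two structure theorems.

**(E)** A complex Lie algebra generated by finitely many extremal elements is finite-dimensional. This is Theorem 4.1 of [CSUW], which builds on work of Zelmanov and Kostrikin. In a finite-dimensional semisimple algebra, the nonzero extremal elements are the long root vectors of the simple factors.

**(S)** A *Hilbert–Lie algebra* is a real Hilbert space with a continuous Lie bracket for which all $\operatorname{ad}x$ are skew. By Schue's theorem [Sc], if its center is trivial, it is an orthogonal sum of simple ideals. Each of these is either finite-dimensional or the algebra $\mathfrak u_2$ of skew Hilbert–Schmidt operators over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Bounded derivations preserve the simple ideals, and on $\mathfrak u_2$ they are $\operatorname{ad}A$ with $A$ bounded and skew [dH, NR].

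**Proposition 6.** *Let $a\in H$ be exposing, and let $S$ be the algebraic ideal of $L$ generated by an extremal tripotent $e$. Then $S$ is a directed union of finite-dimensional semisimple ∗-subalgebras, and $\omega(b^*b)\ge0$ for $b\in U(S)$.*

*Proof. Step 1: local structure.* Let $\mathcal E$ consist of the nonzero multiples of the conjugates of $e$ under the group generated by the $e^z$, $z\in L$. Its elements are extremal, and $\mathcal E^*=\mathcal E$.

The eigenspaces $L_j$ of $\operatorname{ad}h_e$ have $|j|\le2$, and $L_2=\mathbb Ce$. Thus $[L_0,e]\subset\mathbb Ce$. For $z\in L_j$ with $j\ne0$, the curve $e^{t\operatorname{ad}z}e$ is a polynomial with values in $\mathcal E$, so $[z,e]\in\operatorname{span}\mathcal E$. It follows that $S=\operatorname{span}\mathcal E$.

By (E) and (P3), a finite ∗-closed subset of $\mathcal E$ generates a finite-dimensional reductive algebra $S_0$. Each generator is a nilpotent operator on $X$, and so is its component in $[S_0,S_0]$. Its central component is therefore nilpotent, hence zero by (P1). So $S_0$ is semisimple. By (E), each simple factor contains a generator, and all long root vectors of $S_0$ lie in $\mathcal E$.

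For a tripotent $x\in\mathcal E$, the nilpotency index of $x$ on $X$ is $\|h_x\|+1$. Hence all long coroots of all the algebras $S_0$ have the same norm $n=\|h_e\|$.

*Step 2: a Hilbert space.* On each $S_0$ there is an invariant symmetric bilinear form $\beta$, determined by
$$[x,[x,y]]=-2\beta(x,y)x\qquad(x\in\mathcal E\cap S_0).$$
On each simple factor it is a positive multiple of the Killing form. The formula shows that these forms are compatible and define $\beta$ on $S$. It also shows that $\beta$ is invariant under conjugation by the $e^z$, and that $\beta(s,\cdot)$ is continuous in the operator norm for each $s\in S$.

Put $\langle x,y\rangle=\beta(x,y^*)$ and $|x|^2=\langle x,x\rangle$. Long root tripotents have $|x|=1$. For hermitian $r\in S_0$, the Hilbert space norm of $\operatorname{ad}r$ on $S_0$ is the maximum of $|\beta(r,h_\alpha)|$ over the long coroots of a Cartan subalgebra containing $r$. This is at most $\sqrt2|r|$. If $\beta(r,\cdot)$ is the restriction of a state $\psi$, it is at most $n$, and so $|\psi([x,y])|\le n|x||y|$. Consequently
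$$|[x,y]|\le2|x||y|,\qquad\|[x,y]\|\le2n|x||y|\qquad(x,y\in S).\tag{6}$$
The completion $\hat S$ in $|\cdot|$ is thus the complexification of a Hilbert–Lie algebra. Its center is trivial, being orthogonal to $[S,S]=S$.

Moreover, $S$ is an ideal of $\hat S$. To see this, let $x\in\mathcal E$ be a tripotent; every element of $\mathcal E$ is a multiple of one. For $j\ne0$, the $j$-eigenspace of $\operatorname{ad}h_x$ in $L$ is complete and lies in $S$. The two norms are equivalent on it, by (6) and the identity $j|y|^2=\beta(h_x,[y,y^*])$. So it is also the $j$-eigenspace in $\hat S$, and $[\hat S,x]\subset S$ follows.

*Step 3: the variance.* Define $d$ on $\hat S$ by $\langle dx,y\rangle=\varphi([x,y^*])$. Its compression to any $S_0$ is $\operatorname{ad}r$, where $\varphi|_{S_0}=\beta(r,\cdot)$. Hence $d$ is a bounded self-adjoint derivation with $(dx)^*=-d(x^*)$. It preserves the ideal $S=[S,S]$.

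The maps $x\mapsto x(t)$ extend to a continuous unitary group on $\hat S$ commuting with $d$. Let $E$ be its spectral measure, and let $E_+,E_0,E_-$ correspond to $(0,\infty),\{0\},(-\infty,0)$. For $x\in S$, put $\mu=\langle dE(\cdot)x,x\rangle$. For a ground pair $(\xi,\eta)$,
$$\eta(x^*e^{ita}x\xi)-\eta(xe^{-ita}x^*\xi)=\varphi([x^*,x(t)])=-\int e^{it\nu}\,\mu(d\nu).$$
By Lemma 2(a), both terms on the left have mean $|\varphi(x)|^2$. So $\mu(\{0\})=0$, and therefore $dE_0=0$. We can now write
$$\eta(x^*e^{ita}x\xi)+\int_{\nu>0}e^{it\nu}\mu(d\nu)=\eta(xe^{-ita}x^*\xi)-\int_{\nu<0}e^{it\nu}\mu(d\nu).$$
The two sides extend boundedly and holomorphically to opposite half-planes. They are therefore constant, equal to their mean $|\varphi(x)|^2$. For hermitian $x\in S$, setting $t=0$ and using Lemma 3 gives
$$0\le\operatorname{Var}(x)=-\langle dE_+x,x\rangle\le|dx|\,|x|.\tag{7}$$
By density, the sign condition applies to $x=y+y^*$ with $y\in E_+\hat S$. Thus $d\le0$ on $E_+\hat S$, and eigenvectors of $d$ with positive eigenvalue lie in $E_-\hat S$.

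*Step 4: $d$ has finite spectrum.* Let $0\ne\lambda\in\sigma(d)$. In (S), approximate $A$ in norm by skew operators with finite spectrum. Each of these is diagonal for some Cartan subalgebra, so the corresponding derivation is diagonal in the root decomposition. We obtain root tripotents $x_m$ in simple ideals of $\hat S$ with $|dx_m-\lambda x_m|/|x_m|\to0$.

These tripotents lie in $S$. For a long root vector $x$ we have $(\operatorname{ad}x)^2\hat S=\mathbb Cx$, so $x\in(\operatorname{ad}x)^2S\subset S$ by density. A short root vector is the bracket of a long one with an element of $\hat S$. The normalization in Step 2 then gives $|x_m|^2\in\{1,2,3\}$.

Put $h_m=[x_m,x_m^*]$. By (6), $\|h_m\|$ and $|h_m|$ are bounded, and $|dh_m|\to0$. By (7) and Lemma 3,
$$\|(h_m-\varphi(h_m))\xi\|\to0.$$
Since $e^{2\pi ih_m}=1$, the distance from $\varphi(h_m)$ to $\mathbb Z$ tends to $0$. But $\varphi(h_m)=\langle dx_m,x_m\rangle=\lambda|x_m|^2+o(1)$. Hence $\lambda\in\frac16\mathbb Z$.

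*Step 5: $\xi$ is a highest weight vector.* By Step 4, $S$ is the sum of the eigenspaces $S^\lambda$ of $d$. For $x\in S^0$, (7) and Lemma 3 give $x\xi=\varphi(x)\xi$.

Let $x\in S^\lambda$ with $\lambda>0$, and let $y=f(D)x$ with $f\in C_c^\infty(0,\infty)$. Then $y$ lies in the operator norm closure of $S$. Since $x\in E_-\hat S$, we have $\beta(S,y)=0$. Invariance of $\beta$ gives $[y,S]=0$, hence $[y,y^*]=0$. By (P2), $y$ is nilpotent, so $y=0$ by (P1). Thus $x\in L((-\infty,0])$, and $x\xi$ is a ground vector. Lemma 2(a) now gives $x\xi=\varphi(x)\xi$.

Any $b\in U(S)$ lies in $U(R)$ for a finite-dimensional $d$-invariant ∗-subalgebra $R$. On $R$, the derivation $d$ is $\operatorname{ad}r$ for a hermitian $r\in R$. We have shown that $\xi$ is an eigenvector of the parabolic subalgebra $R^{\ge0}$. By (P3), $U(R)\xi$ is a finite-dimensional irreducible highest weight module, so it has an invariant inner product.

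Let $\omega_0$ be the normalized vector functional of $\xi$ for this inner product. Both $\omega$ and $\omega_0$ vanish on the spaces $U(R)(x-\varphi(x))$, $x\in R^{\ge0}$, and on their adjoints. By the Poincaré–Birkhoff–Witt theorem, $\omega=\omega_0$ on $U(R)$. ∎

## 7. Proof of Theorem A

For exposing $a$, consider the kernel
$$K(x,y)=\omega(e^ye^x)\qquad\text{on }\ \mathcal B=\{x\in H:\|x\|\le1/4\}.$$
A *reduction* of $(L,a)$ is a projective module $\theta$, together with a ground pair $(\xi,\eta)$ for $\theta(a)$, such that $K/K_\theta$ is a positive definite kernel on $\mathcal B$, where
$$K_\theta(x,y)=\eta(e^{\theta y}e^{\theta x}\xi).$$
All these kernels lie within $e^{1/2}-1<1$ of $1$. So the quotient is defined, and ultraproducts of reductions are reductions.

For a reduction, $L_\theta=\overline{\theta(L)}$ is a hermitian Lie algebra. Its states pull back injectively to states of $L$, so $\theta(a)$ is exposing. By Schur's product theorem, composing $\theta$ with a reduction of $(L_\theta,\theta a)$ gives a reduction of $(L,a)$.

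**Lemma 7.** *In the situation of Proposition 6, there is a reduction $\theta$ with $\theta(s)=\varphi(s)1$ for all $s\in S$.*

*Proof.* Take a ground pair and put $N=\overline{U(L)\xi}$. By Lemma 2(b), the ground functionals on $N$ are the multiples of $\eta$. Hence $\overline{aN}=\ker\eta$, and the Cesàro means of $e^{ita}$ converge strongly on $N$ to $\eta(\cdot)\xi$. In particular, $\ker a=\mathbb C\xi$, and only scalars commute with $L$ on $N$.

For $x\in H$, let $x_{S_0}$ be the average of $x$ under the compact group of $S_0$. It commutes with $S_0$, and $x-x_{S_0}\in[S_0,L]\subset S$. All vectors of $N$ are regular. So along a cofinal ultrafilter on the algebras $S_0$, the operators $x_{S_0}$ have a weak operator limit $x''$ on $N$. It is hermitian and commutes with $S$.

By convexity, $x'=x-x''$ is a strong limit of a bounded net in $S\cap H$. Thus every $x'$ commutes with every $y''$. Extend both maps complex-linearly. The operator
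$$[x'',y'']-[x,y]''=[x,y]'-[x',y']$$
commutes with all $z'$ and all $z''$, so it is scalar.

Transfer the scalar $\eta(x'\xi)$ from $x'$ to $x''$, so that now $\eta(x'\xi)=0$. Then $s''=\varphi(s)$ for $s\in S$. Since $a'$ commutes with $a$, we also get $a'\xi=a''\xi=0$ and $\eta a'=\eta a''=0$.

Let $b'$ and $b''$ be words in primed and doubly primed operators. Then $e^{ita'}b''b'\xi=b''e^{ita}b'\xi$. So the Cesàro means of $e^{ita'}$ converge strongly to a contractive projection $P$ with
$$P\,b''b'\xi=\eta(b'\xi)\,b''\xi,\qquad\eta P=\eta.$$
Put $\theta(x)=Px|_{PN}=x''|_{PN}$. This is a projective module with ground pair $(\xi,\eta)$, and
$$K(x,y)=\eta(e^{y'}e^{x'}\xi)\,K_\theta(x,y).$$
Each $x'$ is a bounded strong limit of elements of $(S\cap H)+\mathbb R1$. So the first factor is positive definite by Proposition 6. ∎

**Lemma 8.** *If $L$ is separable and the hypotheses of Proposition 5 hold, there is a reduction with $\|\theta(a)\|\le\|a\|-\Lambda$.*

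*Proof.* Take $e$ and $\psi$ from Proposition 5. Put $h=h_e$ and $\delta=\sqrt\varepsilon$. Let $L_1$ be the separable hermitian Lie algebra generated by $L$ and $e$. Choose a hermitian $b\in L_1$ within $\varepsilon$ of $a+\delta h$ such that $a_1=b-\min\sigma(b)$ is exposing, with state $\varphi_1$. Then $\|a_1-a\|=O(\delta)$, and
$$\delta\varphi_1(h)\le\varphi_1(a+\delta h)\le\psi(a+\delta h)+2\varepsilon\le-\delta+O(\varepsilon).$$
Thus $\varphi_1(h)\le-1+O(\delta)$.

Lemma 7 gives a reduction $\theta_\varepsilon$ of $(L_1,a_1)$ with $\theta_\varepsilon(h)=\varphi_1(h)1$. Since $\theta_\varepsilon(a)$ has nonnegative spectrum,
$$\|\theta_\varepsilon(a)\|-\Lambda\varphi_1(h)=\|\theta_\varepsilon(a-\Lambda h)\|\le\|a\|+O(\varepsilon).$$
Let $\theta$ be an ultraproduct of the maps $\theta_\varepsilon|_L$ as $\varepsilon\to0$. Then $\|\theta(a)\|\le\|a\|-\Lambda$.

Because $\|a_1-a\|\to0$, ultraproducts of ground pairs for $a_1$ are ground pairs for $a$. Hence $K_{\theta_\varepsilon}\to K_\theta$ on $\mathcal B$. By Lemma 2(b), the kernels of $(L_1,a_1)$ likewise tend to $K$. So $K/K_\theta$ is a limit of positive definite kernels. ∎

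**Proposition 9.** *If $L$ is separable and $a$ is exposing, then $\omega$ is positive on $U(L)$.*

*Proof.* Any module with a ground pair is a reduction. Taking an ultraproduct of a minimizing sequence, we find a reduction $\theta$ with $\|\theta(a)\|$ minimal. Restrict it to the closed subspace generated by its ground vector.

If $\theta(a)$ were not central in $L_\theta$, Lemma 8 applied to $L_\theta$ would contradict minimality. So $\theta(a)$ is central, hence zero. Since it is exposing, $L_\theta$ has only one state, and $\theta(x)=\varphi(x)1$.

Thus $K_\theta(x,y)=e^{\varphi(x)+\varphi(y)}$, and $K$ itself is positive definite. Differentiating at the origin gives $\omega(b^*b)\ge0$ for $b$ in the span of the powers $x^m$, $x\in H$. By polarization and Poincaré–Birkhoff–Witt, this span is $U(L)$. ∎

**Proof of Theorem A.** Let $L$ be a separable hermitian Lie algebra on $X$. For exposing $a$, let $\pi_a$ be the GNS representation of $\omega$. For $x\in H$ we have $|\omega(b^*x^mb)|\le C_b\|x\|^m$. Iterating the Cauchy–Schwarz inequality gives $\|\pi_a(x)\|\le\|x\|$. So $\pi_a$ is a module on a Hilbert space, and $\min\sigma(\pi_a(a))=0$.

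The direct sum of the $\pi_a$ preserves $\min\sigma(x)$ for a dense set of $x\in H$, hence for all $x$. It is therefore isometric. It also preserves every relation
$$e^{ix_1}\cdots e^{ix_m}=\lambda1\tag{8}$$
that holds on $X$, because its matrix coefficients can be computed in an ultrapower of $X$. For general $L$, an ultraproduct over the separable subalgebras gives an isometric module $\pi$ on a Hilbert space that still preserves (8).

Take $H=\operatorname{Herm}(X)$. Then $\pi$ defines a homomorphism on $\Gamma(X)$. Let $\gamma\ne1$ lie in its kernel. Since $\pi$ is injective on $L$, the operator $\gamma$ commutes with $L$. By Gelfand's theorem, an invertible isometry with spectrum $\{1\}$ is the identity. So $\gamma$ has an approximate eigenvalue $\lambda\ne1$.

The $\lambda$-eigenspace of $\gamma$ in an ultrapower of $X$ is a module. Apply the construction to the closure of the image of $L$ on it. By (8), we obtain a module on a Hilbert space on which $\Gamma(X)$ acts and $\gamma$ acts as $\lambda$. Adding these modules to $\pi$, for all such $\gamma$, completes the proof. ∎

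**Proof of Corollary B.** (1) Complexify if necessary, and renorm the space so that $\rho$ is isometric. Then $d\rho(\mathfrak g)\subset i\operatorname{Herm}(X)$ and $\rho(G)\subset\Gamma(X)$. Compose with the homomorphism of Theorem A. The spectral statement holds because a unital isometry preserves the convex hull of the spectrum of each hermitian operator.

(2) Let $p$ be a continuous invariant norm. The curve $e^{t\operatorname{ad}x}y$ has exponential type at most $\|\operatorname{ad}x\|$ and constant $p$-norm on $\mathbb R$. Bernstein's inequality gives $p([x,y])\le\|\operatorname{ad}x\|\,p(y)$. So Ad extends to a norm-continuous isometric representation on the completion of $(\mathfrak g,p)$, with kernel $Z(G)$. Apply (1). Conversely, if $U$ is faithful, then $\|dU(x)\|$ is a continuous invariant norm. ∎

## 8. Proof of Theorem C

We replace local compactness by subharmonicity of the spectral radius. Fix $x,y\in W$ and consider equations (1), now with $z(t)\in W$. The parity argument of Lemma 1 gives $w\in\mathfrak h$, so $u(t)\in G_+$, and
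$$\exp y\,\exp tx=u(t)\exp z(t).$$
Suppose that the maximal forward interval of existence in $W$ is $[0,T)$ with $T<\infty$.

The function $A(t)=e^{t\operatorname{ad}x}e^{2\operatorname{ad}y}e^{t\operatorname{ad}x}$ is entire. For $0\le t<T$ it equals $e^{2\operatorname{ad}z(t)}$, so it has positive spectrum. By Vesentini's theorem [Au], the logarithm of the spectral radius of $e^{cA(t)}$ is subharmonic in $t$. For $c=i,-i,-1$ it is at most $0$ on $[0,T)$.

A subharmonic function equals its upper limit along any segment ending at a given point [Ra, §3.8]. So the same bounds hold at $T$. Since $A(T)$ is invertible, $\sigma(A(T))\subset(0,\infty)$. Therefore $\operatorname{ad}z(t)=\frac12\log A(t)$ converges, as $t\uparrow T$, to an operator with real spectrum. It follows that $z'$, $z$ and
$$k(t)=\frac{F(\operatorname{ad}z(t))-1}{\operatorname{ad}z(t)}\,x\in\mathfrak h$$
extend continuously to $[0,T]$.

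We have $z'=x+[z,k]$. Solve $v'v^{-1}=-k$ in $G_+$ with $v(0)=1$. Then
$$z(T)=\operatorname{Ad}(v(T))\Big(y+\int_0^T\operatorname{Ad}(v(s))^{-1}x\,ds\Big)\in W+\overline W=W.$$
This contradicts maximality. Hence $\exp y\exp x\in G_+\exp W$, and by invariance of $W$ the set $G_+\exp W$ is a semigroup.

Up to translations, the differential of the polar map at $(h,z)$ is
$$(w,v)\mapsto w+\frac{e^{\operatorname{ad}z}-1}{\operatorname{ad}z}v .$$
Its $\mathfrak q$-component is $\frac{\sinh\operatorname{ad}z}{\operatorname{ad}z}v$, and this operator is invertible. So the polar map is a local analytic diffeomorphism, and its image is open.

Finally, $g=h\exp z$ satisfies $\tau(g)^{-1}g=\exp2z$. If $\exp2z_1=\exp2z_2$ with $z_1,z_2\in W$, taking principal logarithms of Ad gives $\operatorname{ad}z_1=\operatorname{ad}z_2$. Thus $z_1-z_2\in\mathfrak z(\mathfrak g)\cap\mathfrak q$ and $\exp2(z_1-z_2)=1$. This proves the injectivity statement. ∎
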